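\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HZ}{H\underline{\mathbb{Z}}}
\newcommand{\BPG}{BP^{((G))}}
\newcommand{\MUG}{MU^{((G))}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Kos}{\mathcal{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}

\begin{document}

\title{The exact period of the $C_{2^n}$ analogs of real $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a Lubin--Tate spectrum of height $h$ at the prime $2$ with an
action of $G=C_{2^n}$. We show that the known period $2^{h+n+1}$ of
$E^{hG}$ is always the least one. For $G=C_4$ we find all
$RO(G)$-graded periodicities at every even height, and we show that the
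longest differential has length exactly $2^{h+2}-3$. At height $2$
these are the period $32$ and the $d_{13}$ of Hill, Hopkins and
Ravenel. The main step is the construction of a new family of permanent
cycles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}

In \cite{HHR17} Hill, Hopkins and Ravenel worked out the slice spectral
sequence of a $C_4$-spectrum $K_{[2]}$, a small relative of the
$C_8$-spectrum used in their solution \cite{HHR16} of the Kervaire
invariant problem. Two numbers govern the answer. The homotopy groups
repeat with period $32$, and the last differential is a $d_{13}$. There
is a similar spectrum $K_{[n]}$ for each group $C_{2^n}$, with period
$2^{1+n+2^{n-1}}$.

By work of Hahn--Shi \cite{HS} and Beaudry--Hill--Shi--Zeng
\cite{BHSZ}, these spectra are models for Lubin--Tate theories. Let
\[
G=C_{2^n},\qquad h=2^{n-1}m,
\]
and let $E$ be the Lubin--Tate spectrum of a formal group of height $h$
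over a perfect field of characteristic $2$, with $G$ acting faithfully
by automorphisms of the formal group. We regard $E$ as a cofree
$G$-spectrum. The spectrum $K_{[n]}$ corresponds to $m=1$. The
\emph{periodicity lattice} $L(G)\subset RO(G)$ consists of those $V$
for which $\pi^G_VE$ contains a unit. Equivalently,
$\Sigma^VE\simeq E$ as equivariant $E$-modules.

Complete calculations exist for $n=1$ \cite{HS}, and for $C_4$ at
heights $2$ \cite{HHR17,BBHS} and $4$ \cite{HSWX}. In general there are
two upper bounds. Duan, Hill, Li, Liu, Shi, Wang and Xu \cite{DHL+}
show that $2^{h+n+1}\in L(G)$, and they exhibit a sublattice of finite
index in $L(G)$. Duan, Li and Shi \cite{DLS} show that the homotopy
fixed point spectral sequence has a strong horizontal vanishing line at
\[
r_0=2^{h+n}-2^n+1,
\]
meaning that no differential is longer than $d_{r_0}$ and nothing
survives in filtration $\geq r_0$. They conjecture that this line is
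sharp. As far as we know, the period was known to be minimal only in
the computed cases and for $C_8$ at height $4$, where it follows from
the existence of $\theta_6$ \cite{LWX}.

\emph{The purpose of this paper is to decide, for every cyclic
$2$-group and at every height, whether these two bounds are attained.}
Let $\sigma$ and $\rho$ be the sign and regular representations of $G$.

\begin{thm}\label{thm-period}
{\bf The exact period.} Let $n\geq2$. In $RO(G)/L(G)$ we have
\[
2^{h+n}=2^m(1-\sigma),
\]
and this element has order exactly $2$. Hence the least period of
$E^{hG}$ is $2^{h+n+1}$. Moreover $\pi_{2^{h+n}-2}E^{hG}\neq0$.
\end{thm}

It follows that the period given for $K_{[n]}$ in \cite{HHR17} cannot
be lowered for any $n$; see Corollary \ref{cor-Kn}. For $C_8$ at height
$4$ we get $\pi_{126}E^{hG}\neq 0$ without using $\theta_6$.

\begin{thm}\label{thm-lattice}
{\bf All periodicities for $C_4$.} For $G=C_4$ and $h=2m$, the lattice
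$L(G)$ has basis
\[
\rho,\qquad 2^{m+1}(1-\sigma),\qquad 2^{h+2}+2^m(1-\sigma).
\]
Thus $RO(G)/L(G)\cong\Z/2^{h+3}\oplus\Z/2^m$.
\end{thm}

The lattice of \cite{DHL+} has index $2$ in this one. For $m=1$ we
recover the group $\Z/32\oplus\Z/2$ found by Beaudry, Bobkova, Hill and
Stojanoska \cite{BBHS}. See \cite{Mor} for related periodicities at low
heights.

\begin{thm}\label{thm-line}
{\bf The longest differential.} For $G=C_4$ and every even $h$, the
$RO(G)$-graded homotopy fixed point spectral sequence of $E$ has a
nonzero $d_{r_0}$, where $r_0=2^{h+2}-3$, and a nonzero surviving class
in filtration $r_0-1$. For $n\geq3$ there is a strong vanishing line at
$r_0-2$. Thus the conjecture of \cite{DLS} holds for $C_{2^n}$ if and
only if $n\leq2$.
\end{thm}

We do not compute the homotopy groups themselves. For $n\geq3$ we
determine neither the whole of $L(G)$ nor the best vanishing line, and
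we do not treat the quaternion group.

The lower bounds come from finding \emph{more} periodicity. Let
$\lambda$ be the plane on which a generator of $G$ acts by a rotation
of order $4$. We show that
\begin{equation}\label{eq-cycle}
u_\lambda^{4^m}u_{2\sigma}^{2^{m-1}}
\end{equation}
is a permanent cycle for $\BPG\langle m\rangle$. For $k_{[2]}$ this is
the class $u_\lambda^4u_{2\sigma}$ of \cite{BBHS}. It lets us trade the
first factor, which is hard to analyze, for the second, which is
controlled by geometric fixed points.

Passing to geometric fixed points to lower the height is an idea of
Meier, Shi and Zeng \cite{MSZ}. The finite algebra that appears there
was studied by Beaudry, Hill, Lawson, Shi and Zeng \cite{BHLSZ} and by
Carrick and Hill \cite{CH}, who observed that its dimension is odd. We
use that parity through the classical argument with Wu classes.

Here is the plan. In \S\ref{sec-rec} we state the results we quote. In
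\S\ref{sec-tate} we study some Tate spectra, and in \S\ref{sec-cycle}
we use them to construct the permanent cycle. The second factor of
(\ref{eq-cycle}) is the subject of \S\ref{sec-sigma}. The three
theorems are proved in \S\ref{sec-periods} and \S\ref{sec-line}.

\section{Recollections about Real bordism and Lubin--Tate spectra}
\label{sec-rec}

\emph{Everything is localized at $2$.} Let $\gamma$ generate $G$, let
$G_k$ be the subgroup of order $2^k$ with sign representation
$\sigma_k$, and let $G'=G_{n-1}$. We write $N$ for the norm
$N_{C_2}^G$, and $a_V$ and $u_V$ for the usual Euler and orientation
classes. Put
\[
q=2^m,\qquad
\theta_k=2^{h/2^{k-1}}(1-\sigma_k)\in RO(G_k),\qquad
\theta=\theta_n=q(1-\sigma).
\]
From here on $\theta_k$ always has this meaning.

Let $B=\MUG$, a commutative $G$-ring spectrum. Let
$\bar t_i\in\pi^{C_2}_{(2^i-1)\rho_2}\BPG$ be the generators of
\cite{BHSZ}. They are the coefficients of the strict isomorphism
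between the formal group laws of two adjacent smash factors. We also
regard them as classes in $B$ by means of the Quillen splitting. Let
\[
X=\BPG\langle m\rangle=\BPG/(G\cdot\bar t_{m+1},G\cdot\bar t_{m+2},\dots).
\]
This is a $B$-module with underlying homotopy
$X_*=\Z_{(2)}[G\cdot t_1,\dots,G\cdot t_m]$. For $m=1$ it is a form of
the connective spectrum $k_{[n]}$ of \cite{HHR17}. We will use the
following facts.

\begin{enumerate}
\item[(R1)] {\bf Slices} \cite[\S\S3, 6 and 8]{HHR16}. The slices of
$X$ are wedges of spectra $G_+\wedge_HS^{k\rho_H}\wedge\HZ$ with
$H\neq e$. There is one for each orbit of monomials up to sign, with
$H$ the stabilizer. We have
$X/(G\cdot\bar t_1,\dots,G\cdot\bar t_m)\simeq\HZ$. If $k<0$, such a
wedge summand has $\pi_r^{H'}=0$ for all $r\geq-3$ and $H'\neq e$.

\item[(R2)] {\bf Slice differentials} \cite[Theorem 9.9]{HHR16}.
Applying $\Phi^G$ to the slice tower of $X$ gives a spectral sequence
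with $E_2$-term $\F_2[w,f_1,\dots,f_m]$, where $w=\Phi^Gu_{2\sigma}$
has degree $2$ and $f_i=\Phi^GN\bar t_i$ has degree $2^i-1$. Say that
the $j|G|$-slice has \emph{weight} $j$, so $w$ has weight $0$ and $f_i$
has weight $2^i-1$. The differentials are $w^{2^{i-1}}\mapsto f_i$ for
$i=1,\dots,m$ in turn. Those raising weight by less than $q-1$ leave
$\F_2[w^{q/2},f_m]$, and the next one is $w^{q/2}\mapsto f_m$.

\item[(R3)] {\bf The standard model} \cite[Theorems 1.5 and 1.7]{BHSZ}.
There is a choice of $E$, with residue field $\F_2$, whose underlying
homotopy is the completion of
\[
\Z_2[G\cdot t_1,\dots,G\cdot t_{m-1},G\cdot u^{\pm1}],\qquad |u|=2,
\]
at $(G\cdot t_1,\dots,G\cdot t_{m-1},G\cdot(u-\gamma u))$. There is an
equivariant ring map $\BPG\to E$ with $t_i\mapsto t_i$ for $i<m$,
$t_m\mapsto u^{q-1}$ and $t_i\mapsto0$ for $i>m$. By Quinn and Zhu
\cite[Theorem 3.4]{QZ}, it factors through a map of $\BPG$-modules
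$X\to E$. The class $u$ lifts to $\bar u\in\pi^{C_2}_{\rho_2}E$
\cite{HS}.

\item[(R4)] {\bf Known periodicities} \cite[Lemma 2.3 and Theorem
B]{DHL+}. The groups $L(G_k)$ are closed under restriction and
induction, and $L(G_k)$ contains the regular representation and
$2\theta_k$. The integers in $L(C_2)$ are the multiples of $2^{h+2}$
\cite{HS}.

\item[(R5)] {\bf Vanishing lines} \cite{DLS}. Let $D=N\bar v_h$. The
homotopy fixed point spectral sequence of $E$, or of any
$D^{-1}\BPG$-module, has a strong vanishing line at $r_0$. If the unit
of the Tate spectral sequence of $E$ is killed by a $d_r$, then $E$ has
a strong vanishing line at $r$.
\end{enumerate}

Since $E$ is cofree, a class in $\pi^G_VE$ is a unit as soon as its
underlying class is one. The restriction of the standard model to a
subgroup need not be the standard model for that subgroup, so we need
the following.

\begin{lem}\label{lem-forms}
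{\bf The choice of $E$ does not matter.} The lattice $L(G)$ and the
kernel of $\pi^G_\star S^0\to\pi^G_\star E$ depend only on $h$ and $G$.
\end{lem}

\begin{proof}
First we extend the residue field $k$ to an algebraically closed field
$\bar k$, obtaining a ring map $E\to\bar E$. Choose a basis of $\bar k$
over $k$ containing $1$. The Teichm\"uller lifts of its elements are
$2^r$th powers of $G$-invariant classes for every $r$. By the Leibniz
rule and (R5) they are permanent cycles. They therefore exhibit $\bar E$
as a $K(h)$-local wedge of copies of $E$, equivariantly and
$E$-linearly. One of the projections $\bar E\to E$ is a retraction, and
any underlying unit of $\bar E$ is sent to a unit by some projection.
So both invariants agree for $E$ and $\bar E$.

Over $\bar k$ every formal group of height $h$ is isomorphic to the
Honda formal group. Its automorphism group is $\mathcal O_\Delta^\times$
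for a division algebra $\Delta$. By the Skolem--Noether theorem, any
two embeddings of $G$ are conjugate under $\Delta^\times$. This group
is generated by $\mathcal O_\Delta^\times$ and a uniformizer, and
conjugation by the uniformizer is induced by the Frobenius of $\bar k$.
By functoriality of Lubin--Tate theory, the two actions on $\bar E$ are
equivalent.
\end{proof}

\section{Some Tate spectra}\label{sec-tate}

\emph{From now on we assume $n\geq2$.} Let $\Gamma=G/G'$, a group of
order $2$ with sign representation $\sigma$. We will study the
$\Gamma$-spectra
\[
C=\Phi^{G'}B,\qquad Y=\Phi^{G'}X,\qquad H=\Phi^{G'}\HZ.
\]
The first is a commutative ring with $\Phi^\Gamma C=MO$, and the others
are $C$-modules. For a $\Gamma$-spectrum $Z$ let
$Z^t=\Phi^\Gamma F(E\Gamma_+,Z)$ be its Tate spectrum, and let $\pi_*Z$
be its underlying homotopy. \emph{Postnikov covers $\tau_{\geq j}Z$ and
sections $\tau_{<j}Z$ are taken in the Borel category.} They preserve
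$C$-modules because $C$ is connective. Put
\[
p=2q^2,\qquad e=2(q-1)^2,\qquad\text{so that}\qquad e+(4q-4)=p-2.
\]

\begin{lem}\label{lem-H}
{\bf The covers of $H$.} For $j\geq0$, the group
$\pi_i(\tau_{\geq2j}H)^t$ is $\F_2$ for $i$ even and zero for $i$ odd.
It maps injectively to $\pi_i(\Sigma^{2j}H\F_2)^t$.
\end{lem}

\begin{proof}
The spectrum $H$ is a commutative ring with $\pi_*H=\F_2[b]$, where
$b=\Phi^{G'}u_{2\sigma_{n-1}}$ has degree $2$. Since $u_\lambda$
restricts to $u_{2\sigma_{n-1}}$, the class $b$ is represented by an
equivariant map $S^2\to H$. Multiplication by $b^j$ identifies
$\Sigma^{2j}H$ with $\tau_{\geq2j}H$, so we may take $j=0$.

The Tate spectral sequence has $E_2=\F_2[x^{\pm1},b]$ with
$x\in H^1(\Gamma;\F_2)$. The gold relation
$a_\sigma^2u_\lambda=2a_\lambda u_{2\sigma}$ of \cite[\S3]{HHR17} gives
$a_\sigma^3u_\lambda=0$. Thus $b$ is zero in $\pi_2H^t$ and must be a
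boundary. The only possibility is $d_3(x^{-3})=b$. The Leibniz rule
then gives $E_4=\F_2[x^{\pm2}]$.
\end{proof}

The next lemma is contained in \cite{BHLSZ} and \cite{CH} when $G=C_4$.

\begin{lem}\label{lem-Y}
{\bf The bottom of $Y$.} In degrees below $p$, the map
$\pi_*C\to\pi_*Y$ is onto and identifies $\pi_*Y$ with
\[
Q=\F_2[\xi_1,\dots,\xi_m]/(\zeta_{m+1},\dots,\zeta_{2m}).
\]
Here the $\xi_i$ are Milnor's generators of the dual Steenrod algebra,
and the $\zeta_i$ are their conjugates with $\xi_j$ set to zero for
$j>m$. The ring $Q$ is a Poincar\'e duality algebra of odd dimension
with top degree $e$.
\end{lem}

\begin{proof}
The spectrum underlying $\Phi^{G'}\BPG$ is $H\F_2\wedge H\F_2$. The two
adjacent smash factors defining $\bar t_i$ give the two copies of
$H\F_2$, and their formal group laws become additive. Hence
\[
y_i=\Phi^{G'}N_{C_2}^{G'}\bar t_i\in\pi_{2^i-1}C
\]
and $\gamma y_i$ map to the coefficients of the universal strict
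automorphism of the additive group and of its inverse. These are
$\xi_i$ and $\zeta_i$ in some order. So $Y$ is obtained from
$H\F_2\wedge H\F_2$ by coning off $\xi_i$ and $\zeta_i$ for all $i>m$.

Coning off these $\xi_i$ leaves $\F_2[\xi_1,\dots,\xi_m]$. In this ring
Milnor's formula puts each $\zeta_j$ with $j>m$ in the ideal generated
by the previous $m$ of them. A common zero of
$\zeta_{m+1},\dots,\zeta_{2m}$ over $\bar\F_2$ is thus a polynomial
$x+\sum\xi_ix^{2^i}$ whose composition inverse is also a polynomial.
Such a polynomial is $x$. Hence these $m$ elements form a regular
sequence, and $Q$ is a finite complete intersection with Poincar\'e
series
\[
\prod_{i=1}^m\frac{1-T^{2^{m+i}-1}}{1-T^{2^i-1}}.
\]
This has degree $(q-1)(2q-2)=e$ and is odd at $T=1$. Coning off the
remaining $\zeta_j$ adds cells of dimension at least $2^{2m+1}=p$.
Since $e<p-1$, this changes nothing below degree $p$.
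\end{proof}

\begin{lem}\label{lem-top}
{\bf The top class of $Q$ is a norm.} There is an equivariant map
\[
z:S^{(q-1)^2(1+\sigma)}\to Y
\]
whose underlying class generates $\pi_eY=\F_2$.
\end{lem}

\begin{proof}
By duality the middle degree part $Q_{e/2}$ has odd dimension. The form
$(y,y')\mapsto y\cdot\gamma y'\in Q_e$ on it is nondegenerate, so it
cannot be alternating. Choose $y$ with $y\cdot\gamma y\neq0$. It is the
image of a polynomial in the $y_i$, hence of $\Phi^{G'}\tilde y$ for
some $\tilde y\in\pi^{G'}_{(q-1)^2\rho_{G'}}B$. Let $z$ be the image in
$Y$ of $\Phi^{G'}N_{G'}^G\tilde y$.
\end{proof}

\begin{lem}\label{lem-koszul}
{\bf A Koszul complex that splits on Tate spectra.} Let
$W=(2q-2)(1+\sigma)$. There are maps of $C$-modules
$C\to\Kos\to\Sigma^WC$ with the following properties.
\begin{enumerate}
\item[(i)] $Y\wedge_C\Kos\simeq H$, and $C\to\Kos$ induces the natural
map $Y\to H$.
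\item[(ii)] The underlying $C$-module of $\Kos$ has one cell of
dimension $0$, one of dimension $4q-4$, and finitely many others in
dimensions from $2$ to $4q-6$. The two maps are the inclusion of the
bottom cell and the projection to the top cell.
\item[(iii)] For any $C$-module $Z$ we have
\[
(Z\wedge_C\Kos)^t\simeq\bigvee_{j=0}^{q-1}\Sigma^{2j}Z^t.
\]
The two maps induce the inclusion of the first summand and the
projection to the last.
\end{enumerate}
\end{lem}

\begin{proof}
Regard $B$ as a $C_2$-spectrum and let
$M=B/\bar t_1\wedge_B\dots\wedge_BB/\bar t_m$. Put
\[
\Kos=\Phi^{G'}(B\wedge_{NB}NM).
\]
The two maps come from the bottom and top cells of $M$. Smashing over
$B$ with $B\wedge_{NB}NM$ forms the quotient by
$G\cdot\bar t_1,\dots,G\cdot\bar t_m$, so (i) follows from (R1). The
module underlying $\Kos$ is the smash product of the cofibers of $y_i$
and $\gamma y_i$ for $1\leq i\leq m$. Their top cells have dimension
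$2^i$, which gives (ii).

The module $M$ is dualizable and all the functors used are symmetric
monoidal, so $\Kos$ is dualizable. Smashing with it therefore commutes
with $F(E\Gamma_+,-)$, and
\[
(Z\wedge_C\Kos)^t\simeq Z^t\wedge_{MO}\Phi^\Gamma\Kos.
\]
Now $\Phi^\Gamma\Kos$ is the smash product over $MO$ of the cofibers of
the classes $\Phi^GN\bar t_i\in\pi_{2^i-1}MO$. These classes vanish,
since they come from $\Phi^G\BPG=H\F_2$. Thus $\Phi^\Gamma\Kos$ is the
smash product of the modules $MO\vee\Sigma^{2^i}MO$ for
$1\leq i\leq m$, which gives (iii).
\end{proof}

\section{A new permanent cycle}\label{sec-cycle}

\begin{thm}\label{thm-cycle}
{\bf An orientation of $\BPG\langle m\rangle$.} There is a nonzero
residue class modulo $2q$ such that for each $\beta$ in it there is a
$G$-map
\[
S^V\to X,\qquad V=q^2(2-\lambda)+\beta(1-\sigma),
\]
whose underlying class is a unit in $X_0=\Z_{(2)}$.
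\end{thm}

We will see in \S\ref{sec-periods} that the residue class is that of
$q$.

\begin{proof}
Let $Y'=\tau_{\geq p}Y$.

\emph{Step 1. The Tate spectra of $Y$ and $Y'$.} By Lemmas \ref{lem-Y}
and \ref{lem-koszul}(ii), the homotopy of $\tau_{<p}Y\wedge_C\Kos$ lies
in degrees at most $e+4q-4=p-2$. The spectrum $Y'\wedge_C\Kos$ is
$p$-connective. Since $Y\wedge_C\Kos=H$, it follows that
\begin{equation}\label{eq-trunc}
Y'\wedge_C\Kos\simeq\tau_{\geq p}H,\qquad
\tau_{<p}Y\wedge_C\Kos\simeq\tau_{<p}H.
\end{equation}
In particular $\pi_pY\to\pi_pH=\F_2$ is an isomorphism.

For $Z=Y$ or $Z=Y'$, Lemmas \ref{lem-H} and \ref{lem-koszul}(iii) now
give
\[
\bigoplus_{j=0}^{q-1}\pi_{i-2j}Z^t\cong
\begin{cases}\F_2&\text{for $i$ even,}\\ 0&\text{for $i$ odd.}\end{cases}
\]
Thus $\pi_iZ^t$ is $\F_2$ for $i$ in a single residue class modulo
$2q$, and zero otherwise. For $Y$ this class is $0$, since the unit is
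nonzero in $H^t$. Let $\alpha$ be any integer in the class for $Y'$.

\emph{Step 2. The bottom class of $Y'$ is equivariant.} The composite
\[
Y'\to\tau_{\geq p}H\to\Sigma^pH\F_2
\]
is injective on Tate homotopy groups, by the same two lemmas. Let
$V'=\alpha+(p-\alpha)\sigma$ and $Z=\Sigma^{-V'}Y'$. Then $Z$ is
connective, and its Postnikov map $Z\to H\F_2$ induces an isomorphism
of the groups $\pi_0(-)^t=\F_2$. Since $\pi_{-1}Z_{h\Gamma}=0$, the
generator of $\pi_0Z^t$ lifts to $\pi_0Z^{h\Gamma}$. The lift is
nonzero in $\pi_0H\F_2^{h\Gamma}=\pi_0Z$. We have found a Borel
equivariant map
\[
g:S^{V'}\to Y'
\]
whose underlying class generates $\pi_pY$.

\emph{Step 3. The integer $\alpha$ is not divisible by $2q$.} Apply the
natural map $Z\wedge_C\Kos\to\Sigma^WZ$ to the cofiber sequence
$Y'\to Y\to\tau_{<p}Y$. Use (\ref{eq-trunc}) and then take
$(p-2)$-connective covers. The result is a map of cofiber sequences
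\[
\xymatrix{
\tau_{\geq p}H\ar[r]\ar[d]&\tau_{\geq p-2}H\ar[r]\ar[d]
   &\Sigma^{p-2}H\F_2\ar[d]^{\simeq}\\
\Sigma^WY'\ar[r]&\Sigma^W\tau_{\geq e}Y\ar[r]&\Sigma^W\Sigma^eH\F_2.
}
\]
The right hand map is an equivalence because, by Lemma
\ref{lem-koszul}(ii), only the top cell of $\Kos$ contributes to the
top homotopy group of $\tau_{<p}Y\wedge_C\Kos$.

Pass to Tate homotopy groups. The connecting homomorphism of the top
row is onto by Lemma \ref{lem-H}. The left vertical map is onto by
Lemma \ref{lem-koszul}(iii). Hence the connecting homomorphism
\[
\partial:\pi_i(\Sigma^eH\F_2)^t\to\pi_{i-1}(Y')^t
\]
is onto for every $i$.

The map $z$ of Lemma \ref{lem-top} lifts to $\tau_{\geq e}Y$, and its
composite to $\Sigma^eH\F_2$ is the Thom class. So the generator of
$\pi_i(\Sigma^eH\F_2)^t$ lifts to $(\tau_{\geq e}Y)^t$ when
$i=(q-1)^2$, and $\partial$ is zero in that degree. We conclude that
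$\pi_{q^2-2q}(Y')^t=0$. Since $2q$ divides $q^2-2q$, it does not divide
$\alpha$.

\emph{Step 4. Lifting to $X$.} By Steps 1 and 3 we have
$\pi_\alpha Y^t=0$. The Tate pullback square therefore lets us lift $g$
to a genuine $\Gamma$-map $S^{V'}\to Y$ that is null on geometric fixed
points. Let $V=V'-q^2\lambda$. This has the stated form, with
$\beta=\alpha-p$. Let $\mathcal F$ be the family of proper subgroups of
$G'$. Since $V^{G'}=V'$, our map corresponds to a $G$-map
$S^V\to\tilde E\mathcal F\wedge X$. The restriction of $V$ to each
group in $\mathcal F$ is zero, so
$E\mathcal F_+\wedge\Sigma^{-V}X$ is connective. Hence the map lifts to
$X$.

Finally, restrict the composite $S^V\to X\to\HZ$ to $G'$. It is a
multiple $c\,u_{2\sigma_{n-1}}^{q^2}$, where $c$ is its underlying
degree. Its geometric fixed point class $c\,b^{q^2}\in\pi_pH$ is the
image of $g$, which is nonzero. So $c$ is odd.
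\end{proof}

\section{The class $u_{2\sigma}^{q/2}$}\label{sec-sigma}

In this section $E$ is the standard model. By (R2) the class
$u_{2\sigma}^{q/2}$ supports a slice differential in $X$. We need to
carry this information to the homotopy fixed point spectral sequence of
$E$, where the target of that differential may vanish on $E_2$.

\begin{lem}\label{lem-neg}
{\bf Negative slices do not contribute.} Let $M=\Sigma^{-j\rho}X$, with
slice connective cover $P_0M$. Then
$\pi^G_{a-b\sigma}P_0M\to\pi^G_{a-b\sigma}M$ is an isomorphism when
$b\geq0$ and $a-b\geq-3$.
\end{lem}

\begin{proof}
The cofiber is built from finitely many negative slices $Z$. We have
$\pi^G_{a-b\sigma}Z=\pi_a^G(Z\wedge S^{b\sigma})$, and $S^{b\sigma}$ is
built from $S^0$ and cells $G/G'_+\wedge e^i$ with $1\leq i\leq b$. By
(R1) this group vanishes, and so does the one with $a$ replaced by
$a+1$.
\end{proof}

Let $S=\bigoplus_jH^0(G;\pi^u_{j\rho}X)$, where $\pi^u$ denotes
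underlying homotopy. This is a Noetherian subring of $X_*$ over which
$X_*$ is finite. It is spanned by orbit sums of monomials. These are
transfers of norms, so each element of $S$ lifts to
$\pi^G_{*\rho}\BPG$.

Let $\epsilon:X_*\to\F_2[u^{\pm1}]$ be the map to the graded residue
field of $E$. It sends $t_i$ to $0$ for $i<m$ and each conjugate of
$t_m$ to $u^{q-1}$. Let $\mm$ be its kernel and $\nn=\mm\cap S$. For
homogeneous $s\in S$, let $\bar s\in\F_2[f_1,\dots,f_m]$ be the part of
$s$ supported on $G$-fixed monomials. The other orbit sums have an even
number of terms, so
\begin{equation}\label{eq-eps}
s\notin\nn\quad\Longleftrightarrow\quad
\bar s\notin(f_1,\dots,f_{m-1}).
\end{equation}
Let $\hat S$ be the graded completion of the localization of $S$ at
$\nn$, and let $K=D^{-1}X$. Since $v_h$ is a unit in $E$, the map
$X\to E$ extends to $K$.

\begin{lem}\label{lem-base}
{\bf Flat base change.} The $G$-spectrum $K$ is cofree. For
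$V\in RO(G)$, let $E_r^{s,V}(-)$ denote the sum over $j$ of the terms of
the homotopy fixed point spectral sequence in filtration $s$ and stem
$V+j\rho$. Then
\[
E_r^{s,V}(E)\cong\bigoplus_{i=0}^{q-2}(N\bar u)^i\cdot
   \hat S\otimes_SE_r^{s,V}(K)\qquad\text{for }2\leq r\leq\infty.
\]
The same holds for the submodules of permanent cycles in $E_2$.
\end{lem}

\begin{proof}
The relation $\bar v_ha_{\sigma_1}^{2^{h+1}-1}=0$ holds in
$BP_{\mathbb R}$ \cite{HK}. Its norm shows that the Euler class of the
fixed point free representation $\Ind_{C_2}^G\sigma_1$ acts nilpotently
on $K$ and on $F(EG_+,K)$. Hence $K$ is cofree.

The ideal $\mm$ is $G$-invariant, so it is the only homogeneous prime
over $\nn$. Thus $\hat S\otimes_SX_*$ is the completed local ring of
$X_*$ at $\mm$. By (R3), $\pi^u_*E$ is obtained from it by adjoining a
$(q-1)$th root $u$ of $t_m$; the conjugates of $u$ are then supplied by
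Hensel's lemma. Since $2^{n-1}$ is prime to $q-1$, the powers
$(N\bar u)^i$ with $0\leq i\leq q-2$ form a basis of this extension.
Flatness of $\hat S$ gives the statement for $r=2$.

The differentials in both spectral sequences are $S$-linear. An
$S$-linear map of finitely generated graded $\hat S$-modules is
continuous, hence $\hat S$-linear. The rest follows by induction on
$r$, using flatness, and the induction stops by (R5).
\end{proof}

\begin{prop}\label{prop-sigma}
{\bf Three facts about the standard model.}
\begin{enumerate}
\item[(i)] $\pi^G_{-2}E=0$.
\item[(ii)] The class $c=a_\sigma^qa_{\rho-1}^{q-2}$ is nonzero in
$\pi^G_{\theta-2-(q-2)\rho}E$.
\item[(iii)] If $y\in H^0(G;\pi^u_\theta E)$ is a unit, then
$a_\sigma y$ is not a permanent cycle. In particular
$\theta\notin L(G)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) This is the Gap Theorem of \cite{HHR16}. Lemma \ref{lem-neg} gives
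$\pi^G_{j\rho-2}X=0$ for all $j$. The same then holds for $K$, and for
$E$ by Lemma \ref{lem-base}.

(ii) Suppose $c$ vanishes in $E$. By Lemma \ref{lem-base}, its leading
term in $E_\infty(K)$ is killed by an element of $S$ outside $\nn$. The
filtration is finite, so we can repeat this argument and then clear
denominators. We obtain $\tilde s\,c=0$ in $X$, where
$\tilde s\in\pi^G_{k\rho}\BPG$ lifts some $s\notin\nn$.

Put $j=k-q+2$. The class $\tilde s$ lifts to the slice cover
$P_{k|G|}X$. By Lemma \ref{lem-neg}, $\tilde s\,c$ is already zero in
$P_{j|G|}X$. Applying $\Phi^G$, we see that $\bar s$ is killed in the
spectral sequence of (R2) by a differential raising weight by at most
$k-j=q-2$. This forces $\bar s\in(f_1,\dots,f_{m-1})$, contradicting
(\ref{eq-eps}).

(iii) Reduction to the residue field defines a map
\[
\chi:E_2^{1,\theta-\sigma}(E)\to H^1(G;\F_2)\otimes\F_2[u^{\pm1}].
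\]
We have $\chi(a_\sigma y)\neq0$, since $a_\sigma$ reduces to the
generator of $H^1(G;\F_2)$. Suppose $a_\sigma y$ is a permanent cycle.
By Lemma \ref{lem-base}, $\chi$ is nonzero on some permanent cycle for
$K$. Since $K$ is cofree, after multiplying by a power of $D$ this
cycle is represented by a class in $\pi^G_{\theta-\sigma}M$, where
$M=\Sigma^{-j\rho}X$ for some $j$.

By Lemma \ref{lem-neg} this class lifts to $P_0M$. Consider its image
in the $0$-slice of $M$, which determines the value of $\chi$. That
slice is a wedge of spectra $G/H_+\wedge\HZ$. For proper $H$ the
summand contributes $\pi^H_{-1}\HZ=0$. For $H=G$ it contributes $\Z/2$,
generated by $a_\sigma u_{2\sigma}^{q/2}$. So the image is
$f\,a_\sigma u_{2\sigma}^{q/2}$ for some $f\in\F_2[f_1,\dots,f_m]$ of
weight $j$, and $\chi\neq0$ means that $f\notin(f_1,\dots,f_{m-1})$.
Applying $\Phi^G$ shows that $fw^{q/2}$ is a permanent cycle in the
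spectral sequence of (R2). But it supports a differential with nonzero
target $ff_m$, a contradiction.
\end{proof}

\section{The periods}\label{sec-periods}

By Lemma \ref{lem-forms} we may use the standard model for each
subgroup separately. By (R4) and Proposition \ref{prop-sigma}(iii),
\begin{equation}\label{eq-order}
1-\sigma\text{ has order exactly }2q\text{ in }RO(G)/L(G).
\end{equation}

\begin{prop}\label{prop-trade}
{\bf Induction preserves the half period.} For $2\leq k\leq n$,
\[
\Ind_{G_{k-1}}^{G_k}\theta_{k-1}\equiv\theta_k\pmod{L(G_k)}.
\]
\end{prop}

\begin{proof}
Replacing $G$ by $G_k$ and $m$ by $h/2^{k-1}$, we may assume $k=n$.
Then $\theta_{n-1}=q^2(1-\sigma_{n-1})$, so
\[
\Ind\theta_{n-1}=q^2(1+\sigma-\lambda)\equiv q^2(2-\lambda),
\]
because $q^2(1-\sigma)$ is a multiple of $2\theta$. Composing the map
of Theorem \ref{thm-cycle} with $X\to E$ gives
\[
\Ind\theta_{n-1}+\beta(1-\sigma)\in L(G).
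\]
By (R4) we also have $2\Ind\theta_{n-1}\in L(G)$. Hence
$2\beta(1-\sigma)\in L(G)$, and (\ref{eq-order}) shows that $q$ divides
$\beta$. Since $2q$ does not, $\beta\equiv q$ modulo $2q$.
\end{proof}

In particular we may take $\beta=q$ in Theorem \ref{thm-cycle}, which
shows that (\ref{eq-cycle}) is a permanent cycle.

\begin{proof}[Proof of Theorem \ref{thm-period}]
We show by induction that $\theta_k\equiv2^{h+k}$ modulo $L(G_k)$. For
$k=1$ we have $\sigma_1\equiv-1$, so
$\theta_1=2^h(1-\sigma_1)\equiv2^{h+1}$. For $k\geq2$, Proposition
\ref{prop-trade} and (R4) give
\[
\theta_k\equiv\Ind\theta_{k-1}\equiv\Ind(2^{h+k-1})
 =2^{h+k}-2^{h+k-1}(1-\sigma_k)\equiv2^{h+k}.
\]
The last step holds because $2^{h+k-1}(1-\sigma_k)$ is a multiple of
$2\theta_k$. Thus $2^{h+n}\equiv\theta$, which has order $2$ by
(\ref{eq-order}). So the integer $1$ has order $2^{h+n+1}$.

The class $c$ of Proposition \ref{prop-sigma}(ii) comes from the
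sphere, so it is nonzero for every choice of $E$ by Lemma
\ref{lem-forms}. Its degree is congruent to $2^{h+n}-2$ modulo $L(G)$.
\end{proof}

For the standard model $\pi_{-2}E^{hG}=0$. In that case even the
abstract groups $\pi_*E^{hG}$ have no period smaller than $2^{h+n+1}$.

\begin{proof}[Proof of Theorem \ref{thm-lattice}]
The three elements lie in $L(G)$ by (R4) and Theorem \ref{thm-period}.
Since $\rho=1+\sigma+\lambda$, any element of $L(G)$ is congruent
modulo $\rho$ to some $a+b(1-\sigma)$. This restricts to $a$ on $C_2$,
so $2^{h+2}$ divides $a$ by (R4). Subtracting a multiple of the third
element, we may assume $a=0$. Then $2^{m+1}$ divides $b$ by
(\ref{eq-order}). The quotient is $\Z^2$ modulo $(2^{h+2},2^m)$ and
$(0,2^{m+1})$, which is $\Z/2^{h+3}\oplus\Z/2^m$.
\end{proof}

\begin{cor}\label{cor-Kn}
{\bf The spectra $K_{[n]}$.} Let $R$ be obtained from $\BPG$ or
$\BPG\langle m\rangle$ by inverting a class in $\pi^G_{*\rho}\BPG$ that
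becomes a unit in the standard model. If $\Sigma^PR\simeq R$ as
equivariant $\BPG$-modules, then $2^{h+n+1}$ divides $P$. For $m=1$
this number is $2^{1+n+2^{n-1}}$.
\end{cor}

\begin{proof}
The equivalence carries $1$ to a class in $\pi^G_PR$ whose underlying
class is a unit. Its image in $E$ shows that $P\in L(G)$.
\end{proof}

\section{The longest differential}\label{sec-line}

We start from the differential that produces the vanishing line in
\cite{DLS}. Let $x=u_{2\sigma_1}^{2^{h-1}}$, a unit in degree
$\theta_1$ of the $E_2$-term for $C_2$. By \cite{HK,HS} it supports the
differential $d_{2^{h+1}-1}(x)=\bar v_ha_{\sigma_1}^{2^{h+1}-1}$. Let
$U=\Ind_{C_2}^G1-1$ and $\Lambda=\Ind_{C_2}^G\sigma_1$. The formula for
the norm of a differential (\cite[\S4]{HHR17} and \cite[\S4]{DLS}) says
that $a_UNx$ survives to $E_{r_0}$, where
\begin{equation}\label{eq-norm}
d_{r_0}(a_UNx)=D\,a_\Lambda^{2^{h+1}-1}.
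\end{equation}
It does not say that the two sides are nonzero. The right hand side is
a unit in the Tate spectral sequence. If it vanishes on $E_{r_0}$, then
that unit is killed by a shorter differential. All differentials have
odd length, so (R5) gives a strong vanishing line at $r_0-2$.

\begin{proof}[Proof of Theorem \ref{thm-line}]
Let $G=C_4$, so $U=\sigma$ and $\Lambda=\lambda$. First let $E$ be the
standard model. If (\ref{eq-norm}) were zero, then $a_\sigma Nx$ would
be a permanent cycle by (R5). By Proposition \ref{prop-trade} there is
an invertible permanent cycle in degree $\theta-\Ind\theta_1$.
Multiplying by it gives a permanent cycle $a_\sigma y$ with $y$ a unit
in degree $\theta$. This contradicts Proposition \ref{prop-sigma}(iii).

Hence $a_\lambda^{2^{h+1}-1}$ is nonzero on $E_{r_0}$, and so is its
divisor $a_\lambda^{2^{h+1}-2}$. The latter is a permanent cycle in
filtration $r_0-1$, too low to be hit by any later differential. Thus
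\[
a_\lambda^{2^{h+1}-2}\neq0\in\pi^G_\star E.
\]
By Lemma \ref{lem-forms} this holds for every choice of $E$. It rules
out a vanishing line below $r_0$, so (\ref{eq-norm}) is nonzero for
every choice of $E$.

Now let $n\geq3$. Then $U$ contains $\sigma+\lambda$. In
$H^2(G;\Z)=\Z/2^n$ the Euler class of $\lambda$ is divisible by
$2^{n-2}$, hence by $2$, while $2a_\sigma=0$. So $a_U$ is zero on the
$E_2$-term, both sides of (\ref{eq-norm}) vanish, and there is a strong
vanishing line at $r_0-2$. (A similar improvement for the quaternion
group is made in \cite{DKLLW}.) The case $n=1$ of the conjecture is
known from \cite{HS}.
\end{proof}

\end{document}
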